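\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ex}{\mathrm{ex}}

\title{A short proof for the minimum number of\\ clique-saturating edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-edge of a $K_{p+1}$-free graph is $K_{p+1}$-saturating if adding it creates a $K_{p+1}$. Let $f_{p+1}(n,e)$ be the least number of such non-edges in a $K_{p+1}$-free graph with $n$ vertices and $e$ edges. Settling a conjecture of Balogh and Liu, He, Ma, Ma and Ye showed that
$f_{p+1}(n,\ex(n,K_p)+1)=\left(\frac{2(p-2)^2}{p(4p^2-11p+8)}+o(1)\right)n^2$ for every $p\ge3$.
We give a short proof of this theorem and of its sharper form. The proof repeatedly deletes a $p$-clique of smallest degree sum, and it needs neither a maximum clique packing nor a switching lemma.
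\end{abstract}

\section{Introduction}

The \emph{Tur\'an number} $\ex(n,F)$ is the largest number of edges in an $n$-vertex graph that is \emph{$F$-free}, meaning that it has no subgraph isomorphic to $F$. Extending a result of Mantel \cite{M}, Tur\'an \cite{T} proved that $\ex(n,K_{r+1})$ is attained by the balanced complete $r$-partite graph $T_r(n)$, and by no other graph.

A non-edge $uv$ of a $K_{p+1}$-free graph $G$ is called a \emph{$K_{p+1}$-saturating edge} if $G+uv$ contains $K_{p+1}$. Among the graphs in which every non-edge is saturating, the densest is given by Tur\'an's theorem, and the sparsest was found by Zykov \cite{Z} and by Erd\H{o}s, Hajnal and Moon \cite{EHM}.

Here we are concerned with how few saturating edges a graph of given size can have. Write $f_{p+1}(G)$ for the number of $K_{p+1}$-saturating edges of $G$, and $f_{p+1}(n,e)$ for its minimum over all $K_{p+1}$-free graphs with $n$ vertices and $e$ edges. For $p\ge3$, subgraphs of $T_{p-1}(n)$ have no saturating edges, so $f_{p+1}(n,e)$ vanishes up to $e=\ex(n,K_p)$. Erd\H{o}s and Tuza (see \cite{E}) showed that for $p=3$ one further edge forces quadratically many, and they predicted the value $(1+o(1))n^2/16$. The true constant turned out to be slightly smaller.

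\begin{thm}[Balogh--Liu \cite{BL}]\label{thm:BL}
$f_4(n,\lfloor n^2/4\rfloor+1)=\frac{2}{33}n^2+O(n)$.
\end{thm}

Balogh and Liu also conjectured the answer for larger cliques, and He, Ma, Ma and Ye \cite{HMMY} proved it. To state their result, put
\[
c_p=\frac{2(p-2)^2}{p(4p^2-11p+8)}\qquad\text{and}\qquad c_p'=\frac{(p-2)(2p-3)}{4p^2-11p+8}.
\]

\begin{thm}[He--Ma--Ma--Ye \cite{HMMY}]\label{thm:main}
For every integer $p\ge3$,
\[
f_{p+1}\big(n,\ex(n,K_p)+1\big)=c_pn^2+O_p(n).
\]
\end{thm}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}, using nothing beyond Tur\'an's theorem. Keeping track of the linear terms, we also recover the following sharper result, which is stated in \cite{HMMY} for $n\ge8p^5$.

\begin{thm}[He--Ma--Ma--Ye \cite{HMMY}]\label{thm:sharp}
Let $p\ge3$ and $n\ge2p^2$. Among the $n$-vertex $K_{p+1}$-free graphs $G\ne T_{p-1}(n)$ with exactly $\ex(n,K_p)$ edges, the minimum of $f_{p+1}(G)$ is
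\[
c_pn^2-c_p'n+O_p(1).
\]
If $p(p-1)(4p^2-11p+8)$ divides $n$, then the minimum is exactly $c_pn^2-c_p'n$.
\end{thm}

Wang, Yang and Zheng \cite{WYZ} recently streamlined the argument of \cite{HMMY} and extended Theorem~\ref{thm:main} to all edge counts up to $\ex(n,K_{p+1})$. For exact values near that endpoint see Qi \cite{Q}, for other forbidden graphs see Chen and He \cite{CH}, and for a spectral version see Li \cite{L}.

The lower bounds in both \cite{HMMY} and \cite{WYZ} start from a maximum family of disjoint $p$-cliques which, subject to being maximum, leaves the most edges behind. One of these cliques is selected by estimating the number of edges leaving the family, and a switching lemma then allows it to be exchanged for a better one. We replace these steps by a greedy rule and the one-line inequality \eqref{eq:key} that follows from it. The beginning of Section~3 outlines the argument and says which parts come from earlier work.

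We identify cliques with their vertex sets and write $N(w)$ for the neighborhood of a vertex $w$. For real $y$, let $y_+=\max\{y,0\}$ and $\binom y2=y(y-1)/2$. Throughout, $p\ge3$ is fixed, ``saturating'' means $K_{p+1}$-saturating, and
\[
r=p-1,\qquad q=\frac{r-1}{r}.
\]
If $N\equiv t\pmod r$ with $0\le t<r$, then
\begin{equation}\label{eq:turan}
\ex(N,K_p)=e(T_r(N))=\frac q2N^2-\delta_N,\qquad\text{where}\quad \delta_N=\frac{t(r-t)}{2r}\in\Big[0,\frac r8\Big].
\end{equation}

Section~2 contains the constructions. The lower bound of Theorem~\ref{thm:main} is proved in Section~3, and that of Theorem~\ref{thm:sharp} in Section~4. A few remarks close the paper.

\section{The constructions for the upper bounds}

The graphs in this section are those of \cite{BL,HMMY}, described with different parameters. We first record the quadratic function that governs both bounds. Let
\[
L=4r^3+(r-1)^2=p(4p^2-11p+8),\qquad\text{so that}\quad c_p=\frac{2(r-1)^2}{L}.
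\]
For real $x$, put $\beta(x)=q(n-x/2)$. Completing the square gives
\begin{equation}\label{eq:square}
\frac12\Big(x^2+\frac{\beta(x)^2}{r}\Big)=c_pn^2+\frac{L}{8r^3}(x-c_pn)^2.
\end{equation}
Also $\frac12(x+\beta(x))=c_p'n+\frac{p}{4r}(x-c_pn)$. Subtracting this from \eqref{eq:square}, we obtain
\begin{equation}\label{eq:F}
F(x):=\binom x2+r\binom{\beta(x)/r}{2}=c_pn^2-c_p'n+\frac{L}{8r^3}(x-c_pn)^2-\frac{p}{4r}(x-c_pn).
\end{equation}

Given integers $a\ge1$ and $b\ge r$ with $a+b\le n$, define an $n$-vertex graph $M(a,b)$ as follows. In $T_r(n-a)$, choose a set $B$ of $b$ vertices inducing $T_r(b)$. Then add an independent set $A$ of $a$ new vertices, each with neighborhood $B$. This graph is $p$-partite, hence $K_{p+1}$-free, and it contains $K_p$. Every $p$-clique meets $A$ and therefore lies in $A\cup B$. Since each end of a saturating edge belongs to a $p$-clique, all saturating edges lie inside $A$ or inside $B$. By \eqref{eq:turan},
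\begin{equation}\label{eq:M}
e(M(a,b))=e(T_r(n-a))+ab,\qquad f_{p+1}(M(a,b))\le\binom a2+r\binom{b/r}{2}+\delta_b.
\end{equation}

\medskip
\noindent\textbf{The upper bound of Theorem~\ref{thm:sharp}.}
Let $n\ge2p^2$, and choose
\[
j=\lfloor4r^2n/L\rfloor,\qquad a=2(n-rj),\qquad b=(r-1)j.
\]
Then $b=\beta(a)$ and $0\le a-c_pn<2r$. As $L=p(4r^2-3r+1)$, we have $pj>n+\frac{3n}{4r}-p>n$. Hence $a+b=2n-pj<n$ and $b\ge j>r$, so both $M(a,b)$ and $M(a,b+1)$ are defined.

Since $n-a\equiv-n\pmod r$, we have $\delta_{n-a}=\delta_n$, and so
\[
e(T_r(n))-e(T_r(n-a))=\frac q2\big(n^2-(n-a)^2\big)=a\beta(a)=ab.
\]
Thus $M(a,b)$ has exactly $\ex(n,K_p)$ edges, and it is not $T_r(n)$ because it contains $K_p$. By \eqref{eq:F} and \eqref{eq:M}, it has at most $F(a)+\delta_b=c_pn^2-c_p'n+O_p(1)$ saturating edges. If $rL$ divides $n$, then $a=c_pn$ and $r$ divides $b$, so the error term is zero. \qed

\medskip
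\noindent\textbf{The upper bound of Theorem~\ref{thm:main}.}
With the same $a$ and $b$, the graph $M(a,b+1)$ has $\ex(n,K_p)+a$ edges and at most $c_pn^2+O_p(n)$ saturating edges. Delete any $a-1$ of its edges. This creates no new saturating edge, since restoring a deleted edge gives a subgraph of a $K_{p+1}$-free graph. \qed

\section{Proof of Theorem~\ref{thm:main}}

Here is the idea. We delete $p$-cliques one at a time, always taking one of smallest degree sum in the current graph, until a $K_p$-free graph remains. By Tur\'an's theorem, the deleted cliques have large degree sums on average. Hence many saturating edges meet them. Moreover, \emph{every} $p$-clique that is present just before the last deletion was a candidate at every step, so it inherits the same lower bound. We may therefore pick whichever of these cliques is most convenient for finding saturating edges in the remaining graph.

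Counting these two kinds of saturating edges separately, and the count in Step~2 below, are due to Balogh and Liu \cite{BL}. The aim in Step~3, a clique for which one of the $p$ classes is empty, comes from \cite{HMMY}, and our choice of $Q$ is a simpler form of an extremal choice made there. The new ingredient is the greedy rule, which makes \eqref{eq:key} automatic.

For real $y$, put
\[
h(y)=r\binom{y_+/r}{2}=\frac{y_+^2}{2r}-\frac{y_+}{2}.
\]
Any $r$ disjoint sets of total size at least $y$ contain at least $h(y)$ pairs between them, counting only pairs inside a single set. This is trivial for $y\le r$, where $h(y)\le0$, and follows from convexity for $y>r$.

\begin{lem}\label{lem:greedy}
Let $G$ be an $n$-vertex $K_{p+1}$-free graph containing $K_p$, and write $e(G)=\frac q2n^2-\delta$. Then there is an integer $k$ with $1\le k\le n/p$ such that
\[
f_{p+1}(G)\ge qk\Big(n-\frac{pk}{2}\Big)-\frac{pk}{2}-\delta+h\Big(\beta(k)-rk-\frac{\delta}{k}\Big).
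\]
\end{lem}

\begin{proof}
Every vertex has at most $r$ neighbors in a $p$-clique $R$. Call it \emph{tight} for $R$ if it has exactly $r$; in particular, the vertices of $R$ are tight. The \emph{defect} of $R$ on a vertex set $X$ is
\[
D(R,X)=\sum_{w\in X}\big(r-|N(w)\cap R|\big).
\]
The summands are non-negative integers. So the defect cannot decrease when $X$ is enlarged, and at least $|X|-D(R,X)$ vertices of $X$ are tight for $R$.

Set $W_0=V(G)$. As long as $W_{i-1}$ contains a $p$-clique, choose one, $R_i$, with the largest defect on $W_{i-1}$ (equivalently, with the smallest degree sum in $G[W_{i-1}]$). Put
\[
W_i=W_{i-1}\setminus R_i\qquad\text{and}\qquad D_i=D(R_i,W_{i-1})=D(R_i,W_i).
\]
The process stops after $k\ge1$ steps at a set $H=W_k$ that contains no $p$-clique. Let $D$ be the average of $D_1,\dots,D_k$, and let $s=n-pk/2$. Note that
\[
|H|=s-\frac{pk}{2},\qquad n^2-|H|^2=2pks,\qquad \sum_{i=1}^k|W_i|=ks-\frac{pk}{2}.
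\]

\smallskip
\noindent\emph{Step 1: the average defect is small.}
Deleting $R_i$ removes $\binom p2+r|W_i|-D_i$ edges. Summing over $i$ and applying Tur\'an's theorem to $G[H]$, we get
\[
rks-kD=e(G)-e(G[H])\ge\frac q2\big(n^2-|H|^2\big)-\delta=\Big(r-\frac1r\Big)ks-\delta.
\]
Hence
\begin{equation}\label{eq:D}
D\le\frac sr+\frac{\delta}{k}.
\end{equation}

\smallskip
\noindent\emph{Step 2: saturating edges not contained in $H$.}
A vertex of $W_i$ that is tight for $R_i$ forms a saturating edge with its unique non-neighbor in $R_i$. These pairs are distinct for distinct $i$, and by \eqref{eq:D} their number is at least
\[
\sum_{i=1}^k\big(|W_i|-D_i\big)=ks-\frac{pk}{2}-kD\ge qks-\frac{pk}{2}-\delta.
\]

\smallskip
\noindent\emph{Step 3: saturating edges contained in $H$.}
Let $Q$ be a $p$-clique in $W_{k-1}=H\cup R_k$ with as few vertices in $R_k$ as possible. Since $Q$ was a candidate at every step,
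\begin{equation}\label{eq:key}
D(Q,H)\le D(Q,W_{i-1})\le D_i\qquad\text{for all }1\le i\le k.
\end{equation}
So $D(Q,H)\le D$. By \eqref{eq:D}, the number of vertices of $H$ that are tight for $Q$ is at least
\[
|H|-D\ge qs-\frac{pk}{2}-\frac{\delta}{k}=\beta(k)-rk-\frac{\delta}{k}.
\]
These vertices are partitioned into the $p$ classes $A_u=\{w\in H:N(w)\cap Q=Q\setminus\{u\}\}$, where $u\in Q$. Two vertices of the same class have a common $r$-clique in their neighborhoods, so they are non-adjacent and form a saturating edge.

As $H$ contains no $p$-clique, there is a vertex $v\in Q\cap R_k$. The class $A_v$ is empty, for otherwise replacing $v$ by a vertex of $A_v$ would give a $p$-clique with fewer vertices in $R_k$. Thus at most $r$ classes are non-empty, and $H$ contains at least $h(\beta(k)-rk-\delta/k)$ saturating edges. Adding the count from Step~2 proves the lemma.
\end{proof}

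We can now finish the proof of Theorem~\ref{thm:main}. Let $G$ be an $n$-vertex $K_{p+1}$-free graph with $\ex(n,K_p)+1$ edges. It contains $K_p$, and $\delta=\delta_n-1=O_p(1)$. So Lemma~\ref{lem:greedy} gives $f_{p+1}(G)\ge\varphi(k)-O_p(n)$ for some $1\le k\le n/p$, where
\[
\varphi(x)=qx\Big(n-\frac{px}{2}\Big)+\frac{(\beta(x)-rx)_+^2}{2r}.
\]
The decreasing function $\beta(x)-rx$ vanishes at $x_0=\frac{2(r-1)n}{p(2r-1)}$. On $[x_0,n/p]$ only the first term of $\varphi$ remains, and it is increasing there. Hence $\varphi(k)\ge\varphi(x)$ for $x=\min\{k,x_0\}$. For this $x$, as for every $x\le x_0$,
\begin{equation}\label{eq:phi}
\varphi(x)=x\beta(x)-\frac{r-1}{2}x^2+\frac{(\beta(x)-rx)^2}{2r}=\frac12\Big(x^2+\frac{\beta(x)^2}{r}\Big).
\end{equation}
By \eqref{eq:square}, this is at least $c_pn^2$. Together with Section~2, this proves Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:sharp}}

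We repeat the last computation without discarding the linear terms. Let $n\ge2p^2$, and let $G\ne T_r(n)$ be an $n$-vertex $K_{p+1}$-free graph with $\ex(n,K_p)$ edges. By the uniqueness in Tur\'an's theorem, $G$ contains $K_p$, so Lemma~\ref{lem:greedy} applies with $\delta=\delta_n\ge0$. The slope of $h$ on $(-\infty,n]$ is at most $n$, and $\delta_n\le\delta_nn/k$. Therefore
\[
f_{p+1}(G)\ge\Phi(k)-\frac{2\delta_nn}{k},\qquad\text{where}\quad\Phi(x)=\varphi(x)-\frac{px+(\beta(x)-rx)_+}{2}.
\]
By \eqref{eq:phi}, we have $\Phi(x)=F(x)$ for $x\le x_0$. If $k>x_0$, then $pk\le n$ and $n-px_0=n/(2r-1)$ give
\[
\Phi(k)-\Phi(x_0)=\frac{k-x_0}{2}\big(q(2n-pk-px_0)-p\big)\ge\frac{k-x_0}{2}\Big(\frac{qn}{2r-1}-p\Big)\ge0,
\]
where we used $qn\ge2qp^2=p(2r-2/r)\ge p(2r-1)$.

Again put $x=\min\{k,x_0\}$, and let $u=x-c_pn$. Since $x_0\ge2n/(3p)$, we have $x\ge1$. As $L/(8r^3)\ge1/2$ and $p/(4r)\le1/2$, it follows from \eqref{eq:F} that
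\begin{equation}\label{eq:final}
f_{p+1}(G)\ge F(x)-\frac{2\delta_nn}{x}\ge c_pn^2-c_p'n+\frac{u^2-|u|}{2}-\frac{2\delta_nn}{x}.
\end{equation}
Now $n/x=(x-u)/(c_px)\le(1+|u|)/c_p$. So the last two terms of \eqref{eq:final} add up to at least $u^2/2-O_p(1+|u|)$, which is bounded below by a constant depending only on $p$. This proves the first assertion.

Finally, suppose that $rL=p(p-1)(4p^2-11p+8)$ divides $n$. Then $\delta_n=0$, and \eqref{eq:final} gives $f_{p+1}(G)\ge c_pn^2-c_p'n-1/8$. Both $f_{p+1}(G)$ and $c_pn^2-c_p'n$ are integers, so $f_{p+1}(G)\ge c_pn^2-c_p'n$. The matching upper bounds were given in Section~2. \qed

\section{Concluding remarks}

Lemma~\ref{lem:greedy} places no restriction on the number of edges. For $e(G)>\ex(n,K_p)$ it gives, up to $O_p(n)$, the inequality of Wang, Yang and Zheng \cite[Proposition~3.3]{WYZ}, with $k$ in place of the size of a maximum packing. Their subsequent optimization is over all values of this parameter. So the greedy argument can also replace the packing and switching steps in their determination of $f_{p+1}(n,e)$ for $\ex(n,K_p)<e\le\ex(n,K_{p+1})$.

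The graphs $M(a,b)$ explain why nothing is lost in \eqref{eq:key}. At every stage of the deletion, the non-tight vertices for any $p$-clique are precisely the vertices outside $A\cup B$, and all the defects equal $n-a-b$. The argument does not determine the linear term in Theorem~\ref{thm:main}. The only constraint it places on the individual defects is the bound \eqref{eq:D} on their average, and it would be interesting to know whether their integrality can be used to find $f_{p+1}(n,\ex(n,K_p)+1)$ exactly.

\end{document}
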